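\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A short proof of quantitative uniqueness]{A short proof of quantitative uniqueness for elliptic equations with singular lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davey and Zhu bounded the order of vanishing of solutions to $\Delta u+W\cdot\nabla u+Vu=0$, in dimensions $n\ge3$, by explicit powers of $\|W\|_{L^s}$ and $\|V\|_{L^t}$. We give a short, self-contained proof of their theorem, for their whole range of $s$ and $t$ and with exponents no larger than theirs. Carleman estimates, three-ball inequalities and propagation of smallness are replaced by one maximum principle for a function of the radius. Sogge's eigenfunction estimates are not assumed: the only bound on spherical harmonics that we need is read off from the Poisson kernel.
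\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how fast a non-trivial solution of
\begin{equation}\label{pde}
\Delta u+W\cdot\nabla u+Vu=0
\end{equation}
can vanish at a point of $\R^n$, where $n\ge3$ and all functions may be complex-valued. If $\norm{u}_{L^\infty(B_r(x_0))}\ge cr^\gamma$ for all small $r$, then the \emph{order of vanishing} of $u$ at $x_0$ is at most $\gamma$. An explicit value of $\gamma$ is a quantitative form of the strong unique continuation property.

When $|W|\le K$ and $|V|\le M$, a bounded and normalized solution vanishes to order at most $C(K^2+M^{2/3})$. This is due to Bourgain and Kenig \cite{BK05} for $W\equiv0$ and to Davey \cite{Dav14} in general, and Meshkov's examples \cite{Mes92} show that the power $2/3$ is optimal. For unbounded coefficients, strong unique continuation was established in \cite{JK85,Jer86,Wol90,Reg99,KT01}, among other works. Davey and Zhu \cite{DZ19} quantified it. They proved that if $\norm{W}_{L^s}\le K$ and $\norm{V}_{L^t}\le M$, with $s>\frac{3n-2}{2}$ and $t>n\frac{3n-2}{5n-2}$, then the order of vanishing is at most $C(K^\kappa+M^\mu)$ for explicit $\kappa$ and $\mu$. Our aim is a simple proof of this theorem.

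Several related results are known. Davey \cite{Dav20} lowered $\mu$ for $t<s$, and reached every $t>\frac n2$ when $W\equiv0$. Also for $W\equiv0$, Malinnikova and Zhu \cite{MZ26} proved uniform doubling inequalities. Caro, Ervedoza and Thabouti \cite{CET24} treated all $s>n$ and $t>\frac n2$, in inequalities between fixed domains. These papers rely on $L^p$ Carleman estimates, and we do not claim to recover their refinements. The more elementary arguments of \cite{KT16}, by $L^2$ Carleman estimates, and of \cite{Dav25}, by frequency functions, require $t\ge n$ and do not cover an unbounded $W$.

The proofs of the Davey--Zhu theorem that we know, in \cite{DZ19} and \cite{Dav20}, start from Sogge's eigenfunction estimates \cite{Sog86}. They build a family of $L^p\to L^q$ Carleman estimates, absorb the lower order terms in three separate cases, derive a three-ball inequality, and iterate it along a chain of balls. We work instead with a single function $N(y)$, which measures $u$ and $\nabla u$ in $L^2$ on the sphere of radius $e^y$. For an explicit concave function $h$ with slope about $\tau$, we show that $e^{-h}N$ cannot be much larger inside an interval than at its endpoints. At an interior maximum, $h$ can be replaced by its tangent line, and the variation of constants formula on a thin shell gives a contradiction. One application of this principle yields the theorem. Apart from the expansion of the Poisson kernel in spherical harmonics, we quote only the Sobolev, trace and interior $L^p$ inequalities.

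Some of the ingredients are borrowed. Solving the radial equation for each spherical harmonic, in a direction that depends on its degree, comes from \cite{Jer86,BKRS88,Reg99,DZ19}, and our weight is a variant of the one in \cite{DZ19}. Letting the solution select the slope of the weight is in the spirit of Wolff \cite{Wol90}. For three circles theorems on cylinders with bounded potentials, see \cite{CDM08}. Lemma \ref{proj} is a weak form of Sogge's theorem. We derive it by a splitting of the kind used by Tomas \cite{Tom75}, optimized as in \cite{Bou85}.

The results are stated in Section \ref{results}. Section \ref{maxp} deduces the maximum principle from two estimates for the Laplacian. These are proved in Section \ref{proofs}, together with an interior estimate. Section \ref{vanishing} bounds the order of vanishing, and Section \ref{infinity} records the consequence at infinity. Unless we say otherwise, $C$ denotes a positive constant that depends only on $n$ and the exponents $s,t,d$ below.

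\section{Statements of results}\label{results}

By a solution we mean a weak solution in $W^{1,2}_{loc}$. We always have $s>n$ and $t>\frac n2$, so solutions belong to $W^{2,p_0}_{loc}$ for some $p_0>\frac n2$ and are continuous (Lemma \ref{interior}). Formulas with $s=\infty$ or $t=\infty$ are read as limits. Our hypotheses are that $u$ solves \eqref{pde} in $B_{10}$ and that, for some $K,M\ge1$,
\begin{equation}\label{hyp}
\norm{W}_{L^s(B_{10})}\le K,\quad \norm{V}_{L^t(B_{10})}\le M,\quad
\norm{u}_{L^\infty(B_6)}\le\hat C,\quad \norm{u}_{L^\infty(B_1)}\ge1 .
\end{equation}

\begin{theorem}[{Davey and Zhu \cite[Theorem 1]{DZ19}}]\label{main}
Let $\frac{3n-2}{2}<s\le\infty$ and $n\frac{3n-2}{5n-2}<t\le\infty$. Set
\[
\kappa=\begin{cases}\frac{4s}{2s-(3n-2)}, & t>\frac{sn}{s+n},\\[4pt]
\frac{4t}{(5-\frac2n)t-(3n-2)}, & t\le\frac{sn}{s+n},\end{cases}
\qquad
\mu=\begin{cases}\frac{4s}{6s-(3n-2)}, & t\ge s,\\[4pt]
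\frac{4st}{6st+(n+2)t-4ns}, & \frac{sn}{s+n}<t<s,\\[4pt]
\frac{4t}{(5-\frac2n)t-(3n-2)}, & t\le\frac{sn}{s+n}.\end{cases}
\]
There is $C=C(n,s,t)$ such that, under \eqref{hyp}, for all $x_0\in B_1$ and $0<r\le\frac12$,
\[
\norm{u}_{L^\infty(B_r(x_0))}\ge r^{\,C(K^\kappa+M^\mu+\log\hat C)} .
\]
In particular, the order of vanishing is at most $C_1K^\kappa+C_2M^\mu$ with $C_1=C_2=C(1+\log\hat C)$.
\end{theorem}

\begin{remark}
The 2017 preprint of \cite{DZ19} lists $C_1$ and $C_2$ as depending only on $n,s,t$. They must also depend on $\hat C$, as they do in the restatement in \cite{Dav20}. Indeed, the harmonic polynomial $(x_1+ix_2)^m$ satisfies \eqref{hyp} with $K=M=1$ and $\hat C=6^m$, and it vanishes to order $m$. So the term $\log\hat C$ is necessary and has the right size.
\end{remark}

We prove a slightly stronger statement, in which $W$ and $V$ do not interact. Let $s>\frac{3n-2}{2}$ and $t>\frac n2$, and let $d$ be a number with
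\begin{equation}\label{adm}
0\le d\le\frac1t,\qquad \frac nt-1<(n-1)d<1 .
\end{equation}
If $t>n$, one can take $d=0$. Put
\begin{equation}\label{ab}
\alpha=\frac12-\frac{3n-2}{4s},\qquad \beta=\frac32-\frac{3n-2}{4t}-\frac{nd}{4}.
\end{equation}
Then $\alpha>0$. From now on we assume that $\beta>0$ as well.

\begin{theorem}\label{general}
Under \eqref{hyp}, for all $x_0\in B_1$ and $0<r\le\frac12$,
\[
\norm{u}_{L^\infty(B_r(x_0))}\ge r^{\,C(K^{1/\alpha}+M^{1/\beta}+\log\hat C)} .
\]
\end{theorem}

Since the range of $r$ does not depend on $K$ or $M$, there is a companion estimate at infinity.

\begin{corollary}\label{landis}
Let $u$ solve \eqref{pde} in $\R^n$, with $\norm{W}_{L^s(\R^n)}\le A_1$, $\norm{V}_{L^t(\R^n)}\le A_0$, $|u|\le\hat C$ and $|u(0)|\ge1$. If $|x_0|=R\ge2$, then
\[
\norm{u}_{L^\infty(B_1(x_0))}\ge\exp(-C'R^\Pi\log R),\qquad
\Pi=\max\Big\{\frac{1-n/s}{\alpha},\frac{2-n/t}{\beta}\Big\},
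\]
where $C'=C'(n,s,t,d,A_0,A_1,\hat C)$.
\end{corollary}

\section{A weighted maximum principle}\label{maxp}

Let $S$ be the unit sphere with its normalized measure, and write $\norm{\cdot}_p$ for the norm in $L^p(S)$. Let $P_k$ be the projection onto the spherical harmonics of degree $k\ge0$, on which $-\Delta_S=k(k+n-2)$. Given $u\in W^{2,p_0}_{loc}(B_5)$ with $p_0>\frac n2$, and $y<\log5$, define functions on $S$ by
\[
v(y)=u(e^y\,\cdot),\qquad G(y)=e^y|\nabla u(e^y\,\cdot)|,\qquad f(y)=e^{2y}(\Delta u)(e^y\,\cdot).
\]
With primes denoting derivatives in $y$, we have $G^2=|v'|^2+|\nabla_Sv|^2$ and $f=v''+(n-2)v'+\Delta_Sv$. Hence the functions
\[
X_k^+=P_kv'+(k+n-2)P_kv,\qquad X_k^-=P_kv'-kP_kv
\]
are locally absolutely continuous in $y$ and satisfy
\begin{equation}\label{ode}
(X_k^+)'=kX_k^++P_kf,\qquad (X_k^-)'=-(k+n-2)X_k^-+P_kf .
\end{equation}
We study the quantity
\[
N(y)=\Big(\sum_{k\ge0}\norm{X_k^+(y)}_2^2+\norm{X_k^-(y)}_2^2\Big)^{1/2}.
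\]
Since $X_k^+-X_k^-=(2k+n-2)P_kv$ and $n\ge3$,
\begin{equation}\label{equiv}
C^{-1}N\le\norm{v}_2+\norm{G}_2\le CN .
\end{equation}
As $p_0>\frac n2\ge\frac{2n}{n+1}$, the trace map $W^{1,p_0}(B_1)\to L^2(S)$ is bounded. Therefore $N$ is finite and continuous.

Now fix $\tau\ge1$ and $\lambda\in[\tau,2\tau]$. For $z>0$ and $g\in L^1(S)$, let
\[
T_zg=\sum_{k\ge0}e^{-z|k-\lambda|}P_kg,\qquad
A(z)=\tau^{\frac{3n-4}{4}}\Big(1+\frac1{z\sqrt\tau}\Big)^{n-1}.
\]
The following two estimates are proved in the next section.

\begin{lemma}\label{duhamel}
If $y_0\in I=[y_-,y_+]\subset(-\infty,\log5)$, then
\[
e^{-\lambda y_0}N(y_0)\le e^{-\lambda y_-}N(y_-)+e^{-\lambda y_+}N(y_+)
+\sqrt2\int_Ie^{-\lambda y}\norm{T_{|y-y_0|}f(y)}_2\,dy .
\]
\end{lemma}

\begin{lemma}\label{smooth}
If $0\le a<\frac1n$ and $\frac1p=\frac12+a$, then $\norm{T_zg}_2\le C(n,a)\,A(z)^a\norm{g}_p$.
\end{lemma}

Our weight is the concave function
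\[
h(y)=\tau\big(2y+\log(3-y)\big),\qquad y\le\log4 .
\]
It satisfies $\tau\le h'\le2\tau$ and $h''=-\tau(3-y)^{-2}$.

\begin{proposition}\label{principle}
Let $u$ solve \eqref{pde} in $B_5$, with $\norm{W}_{L^s(B_5)}\le K$, $\norm{V}_{L^t(B_5)}\le M$ and $K,M\ge1$. There is $C_0=C_0(n,s,t,d)$ such that, if $\tau\ge C_0(K^{1/\alpha}+M^{1/\beta})$ and $y_1<y_2\le\log4$, then
\[
\max_{[y_1,y_2]}e^{-h}N\le\tau\max_{i=1,2}e^{-h(y_i)}N(y_i).
\]
\end{proposition}

\begin{proof}
We may assume that $\tau\ge36$. Suppose that the inequality fails. After multiplying $u$ by a constant, we have, for some $y_0\in[y_1,y_2]$,
\begin{equation}\label{touch}
N\le e^h\ \text{ on }[y_1,y_2],\qquad N(y_0)=e^{h(y_0)},\qquad N(y_i)\le\tau^{-1}e^{h(y_i)}\quad(i=1,2).
\end{equation}
By \eqref{equiv} and $h'\ge\tau$, for $y\in[y_1,y_2]$,
\[
\norm{v(y)}_2\le CN(y_1)+C\int_{y_1}^yN\le C\tau^{-1}e^{h(y)} .
\]
Let $\frac1q=\frac12-d$. Since $0\le(n-1)d<1$, the Gagliardo--Nirenberg--Sobolev inequality on $S$ gives $\norm{v}_q\le C\norm{v}_2^{1-(n-1)d}\norm{v}_{H^1(S)}^{(n-1)d}$. Thus, on $[y_1,y_2]$,
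\begin{equation}\label{sizes}
\norm{G}_2\le Ce^h,\qquad \norm{v}_q\le C\tau^{(n-1)d-1}e^h .
\end{equation}

We pass to the tangent line $H(y)=h(y_0)+\lambda(y-y_0)$, where $\lambda=h'(y_0)$. By concavity, $h\le H$. Set
\[
L=3-y_0\ge1,\qquad \ell=\frac{3L}{\sqrt\tau}\le\frac L2,\qquad I=[y_1,y_2]\cap[y_0-\ell,y_0+\ell].
\]
On $I$ we have $h''\le-4\tau/(9L^2)$. So $h\le H-2$ at an endpoint of $I$ that equals $y_0\pm\ell$. Any other endpoint is $y_1$ or $y_2$. In both cases \eqref{touch} gives $N\le\frac14e^H$ at that endpoint, and Lemma \ref{duhamel} yields
\begin{equation}\label{half}
\frac12\le\sqrt2\int_Ie^{-H(y)}\norm{T_{|y-y_0|}f(y)}_2\,dy .
\end{equation}

We show that the right side is small. By the equation, $f=f_1+f_2$ with $|f_1|\le\widetilde WG$ and $|f_2|\le\widetilde V|v|$, where $\widetilde W(y)=e^y|W(e^y\,\cdot)|$ and $\widetilde V(y)=e^{2y}|V(e^y\,\cdot)|$. We apply Lemma \ref{smooth} to $f_1$ with $a=\frac1s$ and to $f_2$ with $a=\frac1t-d$. In both cases
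\begin{equation}\label{am}
0\le a\le\frac1m,\qquad (n-1)a+\frac1m<1,
\end{equation}
with $m=s$ and $m=t$ respectively; in the second case this is \eqref{adm}. In particular $a<\frac1n$. By H\"older's inequality on $S$ and \eqref{sizes}, with $z=|y-y_0|$,
\begin{equation}\label{integrand}
e^{-H(y)}\norm{T_zf(y)}_2\le CA(z)^{\frac1s}\|\widetilde W(y)\|_s+C\tau^{(n-1)d-1}A(z)^{\frac1t-d}\|\widetilde V(y)\|_t .
\end{equation}
We integrate over $I$ using H\"older's inequality in $y$. If $m'$ is the exponent conjugate to $m$, then $(n-1)am'<1$ by \eqref{am}, and the substitution $\xi=z\sqrt\tau$ gives
\[
\norm{A^a}_{L^{m'}(0,\ell)}
=\tau^{\frac{3n-4}{4}a-\frac1{2m'}}\Big(\int_0^{3L}(1+\xi^{-1})^{(n-1)am'}d\xi\Big)^{\frac1{m'}}
\le CL\,\tau^{\frac{3n-4}{4}a+\frac1{2m}-\frac12}.
\]
The factor $L$ is harmless. Indeed $y\le3-\frac L2$ on $I$, so a return to Cartesian coordinates shows that
\[
L\|\widetilde W\|_{L^s(I\times S)}\le CLe^{-(1-\frac ns)\frac L2}K\le CK,\qquad
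L\|\widetilde V\|_{L^t(I\times S)}\le CLe^{-(2-\frac nt)\frac L2}M\le CM .
\]
The powers of $\tau$ produced by the two terms of \eqref{integrand} are
\[
\tfrac{3n-4}{4s}+\tfrac1{2s}-\tfrac12=-\alpha,\qquad
(n-1)d-1+\tfrac{3n-4}{4}\big(\tfrac1t-d\big)+\tfrac1{2t}-\tfrac12=-\beta .
\]
So \eqref{half} implies that $1\le C(K\tau^{-\alpha}+M\tau^{-\beta})$, which is false when $C_0$ is large.
\end{proof}

\section{Proof of the estimates for the Laplacian}\label{proofs}

\begin{proof}[Proof of Lemma \ref{duhamel}]
Let $X=X_k^\pm$. By \eqref{ode}, $X'=\nu X+P_kf$, where $\nu=k$ or $\nu=-(k+n-2)$. In either case $|\nu-\lambda|\ge|k-\lambda|$. For $Y=e^{-\lambda y}X$ and either endpoint $y_*$ of $I$,
\[
Y(y_0)=e^{(\nu-\lambda)(y_0-y_*)}Y(y_*)+\int_{y_*}^{y_0}e^{(\nu-\lambda)(y_0-y)}e^{-\lambda y}P_kf(y)\,dy .
\]
Choose $y_*=y_-$ if $\nu\le\lambda$, and $y_*=y_+$ otherwise. Then $(\nu-\lambda)(y_0-y)=-|\nu-\lambda||y-y_0|$ for $y$ between $y_*$ and $y_0$, so
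\[
\norm{Y(y_0)}_2\le\norm{Y(y_-)}_2+\norm{Y(y_+)}_2+\int_Ie^{-\lambda y}e^{-|k-\lambda||y-y_0|}\norm{P_kf(y)}_2\,dy .
\]
Take the $\ell^2$ norm over $k$ and both signs, and apply Minkowski's inequality.
\end{proof}

Lemma \ref{smooth} rests on the following bound.

\begin{lemma}\label{proj}
If $g\in L^2(S)$ vanishes outside a set $E\subset S$, then
\[
\norm{P_kg}_2^2\le C(n)\,(k+2)^{1-\frac2n}|E|^{\frac2n}\norm{g}_2^2 .
\]
\end{lemma}

\begin{proof}
For complex $|\zeta|<1$, let $Q_\zeta=\sum_k\zeta^kP_k$. It has norm at most $1$ on $L^2(S)$. Its kernel is
\[
Q_\zeta(\omega,\omega')=\frac{1-\zeta^2}{(1-\zeta e^{i\theta})^{n/2}(1-\zeta e^{-i\theta})^{n/2}},\qquad \cos\theta=\omega\cdot\omega' .
\]
For $0\le\zeta<1$ this is the expansion of the Poisson kernel of the ball \cite[Chapter IV, \S2]{SW71}, and both sides are holomorphic in $\zeta$. Put $b_\pm=|1-\zeta e^{\pm i\theta}|$. The identity $1-\zeta^2=(1-\zeta e^{i\theta})+\zeta e^{i\theta}(1-\zeta e^{-i\theta})$ shows that $|1-\zeta^2|\le b_++b_-$. Hence
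\begin{equation}\label{kernel}
|Q_\zeta(\omega,\omega')|\le|1-\zeta^2|^{1-\frac n2}\big(b_+^{-1}+b_-^{-1}\big)^{\frac n2}.
\end{equation}
Take $\zeta=\rho e^{i\sigma}$ with $\rho=1-\frac1{k+2}$. Since $\rho^{-k}\le e$, Cauchy's formula gives
\[
\norm{P_kg}_2^2=\langle P_kg,g\rangle\le\frac e{2\pi}\int_{-\pi}^{\pi}|\langle Q_\zeta g,g\rangle|\,d\sigma .
\]

Let $\delta>0$. The set where $|\sin\sigma|\le\delta$ has measure at most $C\delta$, so it contributes at most $C\delta\norm{g}_2^2$. On the remaining set, $|1-\zeta^2|\ge|\sin\sigma|>\delta$. Moreover, since $n>2$, we have uniformly in $\theta$
\[
\int_{-\pi}^\pi b_\pm^{-n/2}\,d\sigma\le C\int_{-\pi}^{\pi}(1-\rho+|\sigma|)^{-n/2}\,d\sigma\le C(k+2)^{\frac n2-1}.
\]
By \eqref{kernel} and Fubini's theorem, the remaining set contributes at most $C((k+2)/\delta)^{\frac n2-1}\norm{g}_1^2$. As $\norm{g}_1^2\le|E|\norm{g}_2^2$, we obtain
\[
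\norm{P_kg}_2^2\le C\Big(\delta+\Big(\frac{k+2}\delta\Big)^{\frac n2-1}|E|\Big)\norm{g}_2^2 .
\]
If $|E|>0$, choose $\delta=(k+2)^{1-\frac2n}|E|^{\frac2n}$. If $|E|=0$, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Write $A=A(z)$. Since $k+2\le3\lambda+|k-\lambda|\le6(\tau+z^{-1})e^{z|k-\lambda|}$,
\[
\sum_{k\ge0}e^{-2z|k-\lambda|}(k+2)^{1-\frac2n}\le C(\tau+z^{-1})^{1-\frac2n}(1+z^{-1})\le CA^{\frac2n}.
\]
By Lemma \ref{proj} and orthogonality, it follows that
\begin{equation}\label{restricted}
\norm{T_zg}_2\le C(A|E|)^{\frac1n}\norm{g}_2\qquad\text{if $g$ vanishes outside $E$.}
\end{equation}
Now let $\norm{g}_p=1$ and $b=A^{1/p}$. Write $g=\sum_{j\ge0}g_j$, where $g_0$ is the part of $g$ on $\{|g|\le b\}$ and, for $j\ge1$, $g_j$ is the part on $E_j=\{2^{j-1}b<|g|\le2^jb\}$. Then
\[
\norm{g_j}_2\le(2^jb)^{1-\frac p2}=2^{jpa}A^a\quad(j\ge0),\qquad A|E_j|\le2^{-(j-1)p}\quad(j\ge1).
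\]
We use $\norm{T_zg_0}_2\le\norm{g_0}_2$ for $j=0$ and \eqref{restricted} for $j\ge1$. This gives
\[
\norm{T_zg}_2\le CA^a\sum_{j\ge0}2^{jp(a-\frac1n)},
\]
and the series converges because $a<\frac1n$.
\end{proof}

We close the section with a standard interior estimate. Any polynomial dependence on $K$ and $M$ is enough for us.

\begin{lemma}\label{interior}
Let $u$ solve \eqref{pde} in $B_5$, with $\norm{W}_{L^s(B_5)}\le K$, $\norm{V}_{L^t(B_5)}\le M$ and $K,M\ge1$. Then $u\in W^{2,p_0}_{loc}(B_5)$ for some $p_0=p_0(n,s,t)>\frac n2$, and for $0<\rho\le4$,
\[
\norm{u}_{L^\infty(B_\rho)}+N(\log\rho)\le\Gamma\rho^{-\frac n2}\norm{u}_{L^2(B_{5\rho/4})},\qquad \Gamma=(2KM)^C .
\]
\end{lemma}

\begin{proof}
Consider first a solution $w$ in $B_1$ of an equation \eqref{pde} whose coefficients have norms at most $1$. We claim that
\begin{equation}\label{unit}
\norm{w}_{W^{2,p_0}(B_{1/2})}\le C\norm{w}_{L^2(B_1)} .
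\end{equation}
Caccioppoli's inequality bounds $w$ in $W^{1,2}(B_{3/4})$. Fix $0<\varepsilon\le\min\{\frac1n-\frac1s,\frac2n-\frac1t\}$ such that $(\frac12-\frac1n)/\varepsilon$ is not an integer. Suppose that $w$ is bounded in $W^{1,m}$ on a ball, where $2\le m<n$. By the H\"older and Sobolev inequalities, $\Delta w$ is bounded in $L^p$ there, with $\frac1p=\frac1m+\frac1n-\varepsilon$. By the interior $L^p$ estimate for the Laplacian \cite[Chapter 9]{GT01}, $w$ is bounded in $W^{2,p}$ on a slightly smaller ball. If $p>\frac n2$, we stop. Otherwise we repeat the step with $\frac1m$ replaced by $\frac1m-\varepsilon$, which exceeds $\frac1n$. After finitely many steps we reach \eqref{unit}. By scaling, $u\in W^{2,p_0}_{loc}(B_5)$.

The function $u_\rho(x)=u(\rho x)$ solves an equation in $B_{5/4}$ whose coefficients have norms at most $4K$ and $16M$. Rescaling a ball of radius $\delta$ to unit size multiplies these bounds by $\delta^{1-n/s}$ and $\delta^{2-n/t}$, so they become at most $1$ for a suitable $\delta=(2KM)^{-C}\le\frac14$. We cover $B_1$ by $C\delta^{-n}$ balls of radius $\delta/2$ centered in $B_1$, and apply \eqref{unit} to each. This gives
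\[
\norm{u_\rho}_{W^{2,p_0}(B_1)}\le(2KM)^C\norm{u_\rho}_{L^2(B_{5/4})}.
\]
The lemma follows from the embedding $W^{2,p_0}\subset L^\infty$, the trace inequality and \eqref{equiv}.
\end{proof}

\section{Vanishing order}\label{vanishing}

\begin{proof}[Proof of Theorem \ref{general}]
Translate $x_0$ to the origin. Then $u$ is a solution in $B_5$, with $|u|\le\hat C$ there and $\norm{u}_{L^\infty(B_2)}\ge1$. Let $\varepsilon=\norm{u}_{L^\infty(B_r)}$, $y_1=\log\frac r2$ and $y_2=\log4$. By Lemma \ref{interior}, $N(y_1)\le C\Gamma\varepsilon$ and $N(y_2)\le C\Gamma\hat C$. Let $\tau$ be as in Proposition \ref{principle}. Since $\tau\le h'\le2\tau$, that proposition and \eqref{equiv} give, for $y_1\le y\le\log3$,
\[
\norm{v(y)}_2\le C\tau\Gamma\Big[\Big(\frac6r\Big)^{2\tau}\varepsilon+\Big(\frac34\Big)^\tau\hat C\Big].
\]
The same bound holds for $y<y_1$, because there $\norm{v(y)}_2\le\varepsilon$. Integrating in the radius bounds $\norm{u}_{L^2(B_3)}$, and Lemma \ref{interior} with $\rho=2$ then gives
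\[
1\le\norm{u}_{L^\infty(B_2)}\le C_*\tau\Gamma^2\Big[\Big(\frac6r\Big)^{2\tau}\varepsilon+\Big(\frac34\Big)^\tau\hat C\Big],
\]
where $C_*=C_*(n,s,t,d)$. Choose $\tau=C(K^{1/\alpha}+M^{1/\beta}+\log\hat C)$, with $C\ge C_0$ so large that $2C_*\tau\Gamma^2\hat C\le(4/3)^\tau$. This is possible because $\Gamma$ is a power of $2KM$. The second term on the right is then at most $\frac12$. Since $\hat C\ge1$ and $r\le\frac12$, we conclude that
\[
\varepsilon\ge\Big(\frac34\Big)^\tau\Big(\frac r6\Big)^{2\tau}=\Big(\frac{r^2}{48}\Big)^\tau\ge r^{8\tau}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses imply that $t>\frac n2$ and $\kappa,\mu>0$. As $K,M\ge1$, it suffices to check that $\alpha\ge\frac1\kappa$ and to find $d$ satisfying \eqref{adm} with $\beta\ge\frac1\mu$. The first inequality holds because
\[
\frac1\kappa=\frac12-\frac{3n-2}4\max\Big\{\frac1s,\frac1t-\frac1n\Big\}.
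\]
If $t\ge s$, then $\frac1\mu=\frac32-\frac{3n-2}{4s}$, and $d=0$ works. If $t<s$, the two remaining formulas for $\mu$ combine into
\[
\frac1\mu=\frac32-\frac{3n-2}{4t}-\frac{(n+2)d_0}4,\qquad d_0=\min\Big\{\frac1t-\frac1s,\frac1n\Big\},
\]
so we need $nd\le(n+2)d_0$. For $t>n$ we again take $d=0$. For $t\le n$, let $d_*=\frac1{n-1}(\frac nt-1)$. Then $0\le d_*<\min\{\frac1t,\frac1{n-1}\}$, and
\[
nd_*=\frac{n^2}{n-1}\Big(\frac1t-\frac1n\Big)\le(n+2)\Big(\frac1t-\frac1n\Big)<(n+2)d_0,
\]
where the last step uses $s>n$ and $t>\frac n2$. Any $d$ slightly larger than $d_*$ will do.
\end{proof}

\section{Unique continuation at infinity}\label{infinity}

\begin{proof}[Proof of Corollary \ref{landis}]
We rescale as in \cite{BK05}. The function $u_R(x)=u(x_0+Rx)$ solves \eqref{pde} with coefficients $RW(x_0+Rx)$ and $R^2V(x_0+Rx)$. It satisfies \eqref{hyp} with $K=(1+A_1)R^{1-n/s}$ and $M=(1+A_0)R^{2-n/t}$. The normalization holds because $u_R$ is continuous and $|u_R(-x_0/R)|\ge1$. Now apply Theorem \ref{general} to $u_R$ at the origin with $r=1/R$.
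\end{proof}

\end{document}
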